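# State following in spherical spin glasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** A spherical spin glass is equilibrated at a temperature $T'$ and then suddenly coupled to a bath at a temperature $T$. The prediction that it relaxes inside the metastable state where it was prepared has so far rested on an Ansatz and on numerical integration. We prove it by a maximum principle for the dynamical equations. At $T=0$ the result is sharp for every mixture of $p$-spin interactions: a state is followed if and only if $T'\le T_{SF}$, an explicit temperature equal to $T_d$ in the pure model. Below $T_{SF}$ the relaxation has the exact order $t^{-3/2}e^{-t/\tau_0}$. For non-pure mixtures we find an explicit interval above $T_{SF}$ where no state is followed, but the initial condition is remembered forever. For $T>0$ we prove state following up to an explicit temperature.

---

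Between its static and dynamical temperatures $T_s$ and $T_d$, the spherical $p$-spin model has exponentially many equilibrium TAP states. Franz and Parisi [1] and Barrat, Burioni and Mézard [2] explored them by preparing the system at $T'$ and running the Langevin dynamics at $T$. They concluded that the system relaxes in its initial TAP state, continued to the new temperature. This is the central result of the review [3]. It is obtained by assuming that the solution becomes stationary, and by checking this numerically.

For mixed interactions, Barrat, Franz and Parisi [4] found that the state can become unstable on cooling, and proposed that the system then ages near its starting point; see also [5]. Folena, Franz and Ricci-Tersenghi [6] integrated the equations at $T=0$. They observed exponential relaxation below a temperature $T_{SF}$, and evidence of lasting memory in a slow regime above it.

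The dynamical equations themselves were proved by Dembo and Subag [7]. To our knowledge, their long-time solution has been controlled rigorously only for $T=T'$ or for a hot bath [7,8]. Sellke [9] proved that the pure model reaches the threshold energy as $T\to0$, which does not identify the state reached from a thermalized configuration. Here we obtain that state with no assumption on the long-time behaviour.

The model is a centred Gaussian Hamiltonian on the sphere $\sum_i\sigma_i^2=N$, with

$$\overline{H(\sigma)H(\sigma')}=Nf(\sigma\cdot\sigma'/N),\qquad f(x)=\sum_{p\ge2}c_px^p,\quad c_p\ge0, \tag{1}$$

where $f$ is a polynomial of degree at least 3. The pure model is $f=x^p/2$. As in [3], we assume throughout that $T'\ge T_s$, where $T_s^2=\sup_{0<q<1}f(q)/(-q-\ln(1-q))$. The limit $N\to\infty$ is taken first. The results are stated in the text and proved in the appendices.

## I. Statics

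### A. The followed state

Put

$$\kappa=\sqrt{f''(1)},\qquad k=\frac{f''(1)}{f'(1)}>1,\qquad \chi(x)=\frac{T'x}{f'(x)} . \tag{2}$$

The function $k_x=xf''(x)/f'(x)$ satisfies $1\le k_x\le k$ on $(0,1]$. It is constant for a monomial and strictly increasing otherwise. Hence $\chi$ is decreasing, and

$$f'(x)/f'(y)\ge (x/y)^k\qquad(0\le x\le y\le1,\ y>0). \tag{3}$$

The stationary Ansatz of [1–4] gives two equations for the overlap $\ell$ with the initial configuration and the self-overlap $q$:

$$1-q=T\chi(\ell),\qquad q=\ell^2+\chi(\ell)^2f'(q). \tag{4}$$

The corresponding energy is

$$E_\infty=-\frac{f(\ell)}{T'}-\frac{f(1)-f(q)}{T}, \tag{5}$$

where the last fraction becomes $f'(1)\chi(\ell)$ at $T=0$.

### B. Zero temperature

At $T=0$, (4) reads $q=1$ and $\Theta(\ell)=T'$, with

$$\Theta(x)=\frac{f'(x)}{x}\sqrt{\frac{1-x^2}{f'(1)}},\qquad \frac{x\Theta'(x)}{\Theta(x)}=k_x-\frac1{1-x^2}. \tag{6}$$

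So $\Theta$ decreases strictly on $[x_c,1]$, where $x_c=\sqrt{1-1/k}$. Define

$$\boxed{\,T_{SF}=\Theta(x_c)=\frac{f'(x_c)}{\kappa x_c},\qquad T_M=\sup_{0<x<1}\Theta(x).\,} \tag{7}$$

The first is the temperature predicted in [4,6]. For $T'\le T_{SF}$ there is exactly one root $\ell\in[x_c,1)$, and it satisfies $\kappa^2\chi(\ell)^2=k(1-\ell^2)\le1$. If $f$ is not a monomial, then $\Theta'(x_c)<0$, so $T_M>T_{SF}$.

### C. The pure model

Set $q_1=\ell^2/q$ and $z=\chi(\ell)q^{p/2-1}$. Then (4) becomes

$$\frac{p}{2T'^2}q_1^{p-2}(1-q_1)=1,\qquad z=\sqrt{\frac{2(1-q_1)}p},\qquad (1-q)q^{p/2-1}=Tz. \tag{8}$$

The followed TAP state of [2,3] corresponds to the larger roots, $q_1\ge\frac{p-2}{p-1}$ and $q\ge1-\frac2p$. It exists for $T'\le T_d$ and $T\le T_{max}$, where

$$T_d^2=\frac{p(p-2)^{p-2}}{2(p-1)^{p-1}},\qquad T_{max}=\frac2{pz}\Big(1-\frac2p\Big)^{p/2-1}.$$

At $T=0$, (5) gives its energy $E^0_{T'}=\sqrt{\frac p{2(1-q_1)}}\big(\frac{p-1}pq_1-1\big)$. Formula (7) gives $T_{SF}=T_M=T_d$.

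## II. Memory of the initial condition

Write $l(t)=C(t,0)$ and $\Sigma(t,u)=f''(C(t,u))r(t,u)$. For $t>s$, the correlation, the response and the energy obey [1–4]

$$\begin{aligned}
\partial_tr(t,s)&=-\mu(t)r(t,s)+\int_s^t\Sigma(t,u)r(u,s)\,du,\\
\partial_tC(t,s)&=-\mu(t)C(t,s)+\int_0^t\Sigma(t,u)C(u,s)\,du+\int_0^sf'(C(t,u))r(s,u)\,du+\frac{f'(l(t))\,l(s)}{T'},\\
\mu(t)&=T+\int_0^t\big[Cf''(C)+f'(C)\big](t,u)\,r(t,u)\,du+\frac{l(t)f'(l(t))}{T'},\\
E(t)&=-\int_0^tf'(C(t,u))r(t,u)\,du-\frac{f(l(t))}{T'},
\end{aligned}\tag{9}$$

with $C$ symmetric and $C(t,t)=r(t,t)=1$.

The response to the distant past is measured by

$$\mathcal R=\lim_{M\to\infty}\limsup_{t\to\infty}\Big[r(t,0)+\int_0^{t-M}r(t,u)\,du\Big]. \tag{10}$$

It vanishes for relaxation inside a state, and it is positive in the aging solutions of [10]. We say that the dynamics *follows a state* if $l(t)$ has a positive limit and $\mathcal R=0$.

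**Theorem 1.** *Let $T\ge0$, and suppose that $x\in(0,1)$ satisfies*

$$\boxed{\,U(x):=x^2+T\chi(x)+f'(1)\chi(x)^2\le1.\,} \tag{11}$$

*Then $l(t)>x$ for all $t\ge0$.*

The reason is that a large overlap limits the integrated response, while a small integrated response prevents the overlap from decreasing further (Appendix A.2). At $T=0$, equality in (11) also has the form of the fixed-point equation of message passing for spiked tensors [11].

## III. Zero temperature dynamics

**Theorem 2.** *At $T=0$ the dynamics follows a state if and only if $T'\le T_{SF}$. More precisely:*

*(a) Let $T'\le T_{SF}$, let $\ell$ be the root of Section I.B, and put $\chi=\chi(\ell)$. Then $\mathcal R=0$ and, as $t,s\to\infty$,*

$$l(t)\to\ell,\qquad C(t,s)\to1,\qquad E(t)\to E_\infty,\qquad \mu(t)\to\chi^{-1}+\kappa^2\chi .$$

*(b) If $T'<T_{SF}$, there are constants $c,c'>0$ such that, for $t\ge1$,*

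$$\boxed{\,c\,t^{-3/2}e^{-t/\tau_0}\le l(t)-\ell\le c'\,t^{-3/2}e^{-t/\tau_0},\qquad \tau_0=\frac{\chi}{(1-\kappa\chi)^2}.\,} \tag{12}$$

*(c) If $T'>T_{SF}$, then $\liminf\mu(t)\le2\kappa$, and either $\liminf l(t)=0$ or $\mathcal R>0$.*

The bulk of the Hessian spectrum begins at $\mu-2\kappa$, so (c) excludes a limit with a spectral gap. The proof is in Appendix B.

**Pure model.** For every $p\ge3$ and every $T'\in[T_s,T_d]$, gradient descent converges to the followed TAP state, with energy $E^0_{T'}$ and overlap $\sqrt{q_1}$. For $T'<T_d$ the rate is $1/\tau_0=p(E_c-E^0_{T'})$, where $E_c=-\sqrt{2(p-1)/p}$ is the threshold energy. For $T'>T_d$, since $\mu=-pE$ is nondecreasing, (c) shows that the energy never goes below $E_c$.

**Mixed models.** Here a third regime appears. Recall the threshold energy of the memoryless aging solution [6,10],

$$E_{th}=-\frac{f'(1)}\kappa-\kappa x_c^2\,\frac{f(1)}{f'(1)}.$$

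**Corollary.** *Let $f$ not be a monomial, and let $T=0$. If $T_{SF}<T'<T_M$, then*

$$\inf_tC(t,0)>0,\qquad \mathcal R>0,\qquad \liminf\mu(t)\le2\kappa .$$

*If $T_{SF}\ge T_s$, then also $\lim E(t)<E_{th}$ for all $T'$ in an interval above $T_{SF}$.*

*Proof.* At $T=0$, (11) means $\Theta(x)\ge T'$, which has a solution when $T'<T_M$. Theorems 1 and 2(c) give the first assertion.

At $T'=T_{SF}$, Theorem 2(a) gives the limit $-f'(1)/\kappa-\kappa x_cf(x_c)/f'(x_c)$. This is below $E_{th}$ because $xf'(x)/f(x)$ is strictly increasing. So $E(t_0)<E_{th}$ at some finite $t_0$. This persists for nearby $T'$ by continuity, and $E$ is nonincreasing in time. ∎

The slow regime with memory proposed in [4,6] therefore exists. For $f=(x^3+x^4)/2$ the interval is narrow: (7) gives $T_{SF}\approx0.7983$ and $T_M\approx0.7985$.

It can also be wide. Take $f=x^3/2+n^{-3/2}x^n$ with $n\to\infty$. Then $T_{SF}\to0$, while $T_s$ and $T_M$ tend to the static and dynamical temperatures of the pure 3-spin model. The corollary then covers almost the whole range between these two temperatures.

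## IV. Finite temperature dynamics

**Theorem 3.** *Let $T>0$, and suppose that $x\in(0,1)$ satisfies (11) and*

$$(k-1)\big[T\chi(x)+2f'(1)\chi(x)^2\big]\le2x^2. \tag{13}$$

*Then (4) has exactly one solution with $\ell\in[x,1)$, and:*

- *$l(t)\to\ell$, $E(t)\to E_\infty$ and $\mathcal R=0$;*
- *$C(t+\tau,t)\to C_{eq}(\tau)$ and $r(t+\tau,t)\to-C_{eq}'(\tau)/T$, for some function $C_{eq}$, locally uniformly in $\tau\ge0$;*
- *$C(t,s)\to q$ whenever $s\to\infty$ and $t-s\to\infty$, so there is no aging.*

For any mixture with $T'<T_{SF}$, the hypotheses hold at all sufficiently small $T$. Indeed, at $T=0$ both inequalities are strict for $x$ strictly between $x_c$ and the root of Section I.B.

In the pure model, (13) is automatic at the largest solution of (11), and the limit is the followed TAP state (Appendix C.4). The convergence predicted in [2,3] thus holds for every $T'\in[T_s,T_d)$ and

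$$\boxed{\,0\le T\le T_1(T')=\max_{0<x<1}\Big[\frac p{2T'}x^{p-2}(1-x^2)-T'x^{2-p}\Big].\,} \tag{14}$$

This temperature is positive exactly when $T'<T_d$. It satisfies

$$T_1\ge\big[1-3.2\,(p-1)(1-q_1)\big]\,T_{max}. \tag{15}$$

At $T'=T_s$, the static equations quoted in [3] give $(p-1)(1-q_1)\sim1/\ln p$ as $p\to\infty$. For these states the theorem covers sudden heating up to $(1-o(1))T_{max}$. For small $p$ the range is much smaller: $T_1\approx0.08$ for $p=3$ and $T'=T_s$.

## V. Conclusions

State following under gradient descent is now established, with its exact threshold and relaxation law, for all the models (1). In non-pure mixtures, memory of the initial condition survives beyond that threshold.

Two questions are not settled here. For the pure model, the prediction of [2,3] remains unproved for $T_1<T<T_{max}$, $T\ne T'$. For mixtures, we do not decide whether memory persists above $T_M$, as the numerical results of [6] suggest.

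## Appendix A: The dynamical equations

Below, $K$ denotes constants independent of time and of $N$, and $X(t)=\int_0^tr(t,u)\,du$.

### 1. Basic properties

We use the following result of [7]. Let $T>0$ and $T'\ge T_s$, and impose the spherical constraint by a confining potential. Let $N\to\infty$, and then make the potential infinitely stiff. The correlation, integrated response and energy then converge in probability, uniformly on bounded time intervals, to the unique continuous solution of (9).

With probability tending to one, $|H|\le KN$, $|\nabla H|\le K\sqrt N$ and $\|\nabla^2H\|\le K$ near the sphere. The radial projection of the confined process solves the Langevin equation on the sphere, up to relative errors of order $|\sigma|^2/N-1$ in its coefficients. By Gronwall's lemma, the same limit holds for the hard constraint. Gronwall's lemma also gives continuity in $T$ down to $T=0$, both at finite $N$ and in (9), and continuity of the solution of (9) in $T'$.

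In particular, $C$ is a positive semidefinite kernel and $|C|\le1$. At $T=0$ we have $\dot H=-|\dot\sigma|^2$. So $E$ is bounded and nonincreasing, and

$$2[1-C(t,s)]\le(t-s)[E(s)-E(t)]. \tag{A1}$$

The function $Z(t,s)=r(t,s)\exp\int_s^t\mu$ satisfies

$$\partial_tZ(t,s)=\int_s^tf''(C(t,u))Z(t,u)Z(u,s)\,du,\qquad Z(s,s)=1. \tag{A2}$$

The response is the Green function of the linear equation $\dot y=-\mu y+\int_s^t\Sigma(t,u)y(u)\,du+h$. Its solution is $y(t)=r(t,s)y(s)+\int_s^tr(t,u)h(u)\,du$. This gives

$$l(t)=r(t,0)+\frac1{T'}\int_0^tr(t,u)f'(l(u))\,du, \tag{A3}$$

$$C(t,s)=l(t)l(s)+\int_0^t\!\!\int_0^sr(t,u)f'(C(u,v))r(s,v)\,dv\,du+2T\int_0^{t\wedge s}r(t,u)r(s,u)\,du. \tag{A4}$$

To check (A4), regard $\mu$, $\Sigma$, $r$, $l$ and $f'(C)$ as given. Both sides are symmetric and solve the same linear equation for $t>s$. Both equal 1 at the origin and obey $\frac d{dt}C(t,t)=2\partial_tC(t,s)|_{s=t^-}+2T$. By Gronwall's lemma they coincide.

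With $\mu$ given, (A2)–(A4) have nonnegative coefficients. The negative parts of $r$, $l$ and $C$ therefore obey a homogeneous Gronwall inequality, and they vanish. Thus $r>0$, $l>0$ and $0\le C\le1$. Solving the equation for $l$ from time $s$ also gives

$$l(t)\ge r(t,s)\,l(s). \tag{A5}$$

Equation (A2) was studied in [12]. By iteration, its solution increases with the nonnegative kernel $f''(C)$. For a kernel $\kappa^2w(t)w(u)$ with $w\ge0$, the solution is $\psi(\int_s^tw)$, where

$$\psi(\tau)=\frac{I_1(2\kappa\tau)}{\kappa\tau}\sim\frac{e^{2\kappa\tau}}{2\sqrt\pi(\kappa\tau)^{3/2}},\qquad \psi'=\kappa^2\psi*\psi,\qquad \hat\psi(m)=\frac{m-\sqrt{m^2-4\kappa^2}}{2\kappa^2}. \tag{A6}$$

Here $I_n$ is the modified Bessel function, $*$ is convolution on $[0,\infty)$, and the hat denotes the Laplace transform. In particular, $Z(t,s)\le\psi(t-s)$.

### 2. Proof of Theorem 1

Set $s=0$ in (9) and eliminate $\mu$. With $C=C(t,u)$,

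$$\frac{\dot l(t)}{l(t)}=\frac{1-l(t)^2}{\chi(l(t))}-T+\int_0^t\Big[f''(C)\Big(\frac{l(u)}{l(t)}-C\Big)-f'(C)\Big]r(t,u)\,du. \tag{A7}$$

Suppose that $t$ is the first time at which $l(t)=x$. Then $\dot l(t)\le0$, and $l(u)\ge x$ for $u\le t$. By (A3), $x>f'(x)X(t)/T'$, that is, $X(t)<\chi(x)$.

Since $l(u)/l(t)\ge1\ge C$, the bracket in (A7) is at least $-f'(1)$. Hence

$$\frac{\dot l(t)}x>\frac{1-x^2}{\chi(x)}-T-f'(1)\chi(x)=\frac{1-U(x)}{\chi(x)}\ge0,$$

a contradiction. ∎

### 3. Decay of the response

Define

$$P(t,u)=\frac{r(t,u)f'(l(u))}{T'l(t)},\qquad G(t,s)=1-\int_s^tP(t,u)\,du,$$

with $G(t,s)=1$ for $t\le s$. By (A3), for $s\le t$,

$$G(t,s)=\frac{r(t,0)}{l(t)}+\int_0^sP(t,u)\,du\ge0 .$$

So $P(t,\cdot)$ is a probability density on the past, except for a mass $G(t,0)$, which we assign to negative times.

**Lemma.** *Suppose that $l\ge x>0$ at all times. Put $\chi_0=\chi(x)$ and assume $a:=\kappa^2\chi_0^2\le1$. Let*

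$$\mu_0=\chi_0^{-1}+\kappa^2\chi_0,\qquad r_0(\tau)=e^{-\mu_0\tau}\psi(\tau),\qquad b=r_0/\chi_0,\qquad g(\tau)=\int_\tau^\infty b .$$

*Then $G(t,s)\le g(t-s)$. In particular, $\mathcal R=0$.*

*Proof.* By (A6), $b$ is a probability density and $\chi_0b'=-(1+a)b+a\,b*b$. Integrating,

$$g=r_0+a\,b*g,\qquad\text{that is,}\qquad \chi_0g'=-g+a\,b*g. \tag{A8}$$

Extend $g$ by 1 to negative arguments.

The function $l(t)[1-G(t,s)]$ solves the linear equation of A.1 with source $f'(l)/T'$ and initial value 0 at time $s$. Dividing by $l(t)$ and using the equation for $l$, we get

$$\partial_tG(t,s)=-\frac{G(t,s)}{\chi(l(t))}+\int_0^t\omega(t,u)\,[G(u,s)-G(t,s)]\,du,$$

where

$$0\le\omega(t,u)=\Sigma(t,u)\frac{l(u)}{l(t)}=f''(C(t,u))\,\chi(l(u))\,P(t,u)\le\frac a{\chi_0}P(t,u).$$

Let $e(t,s)=G(t,s)-g(t-s)$ and $\delta(t)=\sup_{0\le s\le u\le t}e(u,s)\ge0$. Exchanging the order of integration,

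$$\int_0^t\omega(t,u)[g(u-s)-g(t-s)]\,du\le\frac a{\chi_0}\int_s^tb(v-s)G(t,v)\,dv\le\frac a{\chi_0}\big[(b*g)(t-s)+\delta(t)\big].$$

Together with $\chi(l)\le\chi_0$ and (A8), this gives

$$\partial_te(t,s)\le-\Big(\frac1{\chi_0}+\int_0^t\omega(t,u)\,du\Big)e(t,s)+\frac{2a}{\chi_0}\delta(t).$$

Since $e(s,s)=0$, it follows that $\delta(t)\le(2a/\chi_0)\int_0^t\delta$. Hence $\delta=0$. Finally,

$$r(t,0)+\frac{f'(x)}{T'}\int_0^{t-M}r(t,u)\,du\le G(t,t-M)\le g(M),$$

so $\mathcal R=0$. ∎

## Appendix B: Zero temperature

### 1. Convergence

Suppose that $l(t)\ge x$ for large $t$, with $x\in[x_c,1)$, and that $G(t,M)\to0$ for each fixed $M$. Define

$$\rho(t,s)=\frac{x^2\,C(t,s)}{l(t)l(s)},\qquad \underline\rho=\liminf_{t,s\to\infty}\rho(t,s)\in[x^2,1].$$

Dividing (A4) by $l(t)l(s)$ gives

$$\rho(t,s)=x^2+(1-x^2)\frac{T'^2}{\Theta(x)^2}\iint P(t,u)P(s,v)\,\frac{f'(C(u,v))}{f'(1)}\,\frac{f'(x)}{f'(l(u))}\,\frac{f'(x)}{f'(l(v))}\,du\,dv. \tag{B1}$$

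When $l(u),l(v)\ge x$, the product of the three ratios is at least $\rho(u,v)^k$, by (3). The mass of $P(t,\cdot)$ moves to large times, so

$$\underline\rho\ge x^2+(1-x^2)\frac{T'^2}{\Theta(x)^2}\,\underline\rho^{\,k}. \tag{B2}$$

On the other hand, $k(1-x^2)\le1$ and $y^k$ is strictly convex. Therefore

$$x^2+(1-x^2)y^k\ge y\quad\text{on }[0,1],\ \text{with equality only at }y=1. \tag{B3}$$

Now let $T'\le T_{SF}$ and $x=\ell$. Theorem 1 and the lemma give the two hypotheses above. Since $\Theta(\ell)=T'$, (B2) and (B3) force $\underline\rho=1$.

As $\rho(t,t)=\ell^2/l(t)^2$ and $\rho\le C\le1$, we obtain $l\to\ell$ and $C\to1$. Then (A3) and $\mathcal R=0$ give $X\to\chi$. The limits of $E$ and $\mu$ follow from (9) and $f'(1)\chi^2=1-\ell^2$. This proves Theorem 2(a).

### 2. Relaxation law

Let $T'<T_{SF}$. We use the notation of the lemma with $x=\ell$, so that $a=k(1-\ell^2)<1$. Since $\mu_0-2\kappa=1/\tau_0$, it suffices by (A6) to bound $l-\ell$ above and below by multiples of $r_0$.

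*Upper bound.* From (B1) and $1-\rho^k\le k(1-\rho)$,

$$1-\rho(t,s)\le G(t,0)+G(s,0)+a\iint P(t,u)P(s,v)[1-\rho(u,v)]\,du\,dv. \tag{B4}$$

Let $n(t)$ count the renewals up to time $t$ of a process with waiting-time density $b$. Let $\epsilon(t)$ be the mean of $a^{n(t)}$. It is nonincreasing, and $\epsilon=g+a\,b*\epsilon$.

The function equal to 1 for $u<0$ and to $a\epsilon(u)$ for $u\ge0$ is nonincreasing. The stochastic ordering in the lemma therefore gives

$$G(t,0)+a\int_0^tP(t,u)\epsilon(u)\,du\le\epsilon(t).$$

Let $D$ be the supremum of the positive part of $1-\rho(t,s)-\epsilon(t)-\epsilon(s)$. Then (B4) gives $D\le aD$, so

$$1-C(t,s)\le1-\rho(t,s)\le\epsilon(t)+\epsilon(s). \tag{B5}$$

By (A8), $\hat\epsilon=\hat r_0/(1-a\hat b)^2$. The convolution powers of $r_0$ satisfy

$$r_0^{*n}(t)=e^{-\mu_0t}\,\frac{nI_n(2\kappa t)}{\kappa^nt}\le n\kappa^{1-n}r_0(t).$$

Hence

$$\epsilon=\sum_{n\ge1}n(a/\chi)^{n-1}r_0^{*n}\le r_0\sum_{n\ge1}n^2a^{(n-1)/2}=Kr_0 .$$

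Thus $l(t)-\ell\le1-\rho(t,t)\le2Kr_0(t)$.

*Lower bound.* At $s=t$, (A4) gives $1-l^2\le f'(1)X^2$. Inserting this in (A3),

$$l\ge r(t,0)+\ell\sqrt{\frac{1-l^2}{1-\ell^2}}\ge r(t,0)+\ell\,\frac{1-l^2}{1-\ell^2}.$$

Since $l+\ell\le1+\ell$, this implies $l(t)-\ell\ge(1-\ell)\,r(t,0)$. It remains to compare $r(t,0)$ with $r_0(t)$.

By (A3), $X\le\chi l/\ell$. Then (9) gives $\mu\le\mu_0+K(l-\ell)$, and so $\int_0^t\mu\le\mu_0t+K$.

By (B5), $f''(C(t,u))\ge\kappa^2w(t)w(u)$, with $w=(1-K\epsilon)_+$ and $K$ large enough. Since $\epsilon$ is integrable, $t-\int_0^tw$ is bounded. Therefore $Z(t,0)\ge\psi(\int_0^tw)\ge\psi(t)/K$, and $r(t,0)\ge r_0(t)/K$. This proves Theorem 2(b).

### 3. Above $T_{SF}$

Let $T'>T_{SF}$, and suppose that $\mu(t)\ge m>2\kappa$ for all large $t$. The bound $Z\le\psi$ gives $r(t,s)\le Ke^{-m(t-s)}\psi(t-s)$, with $K=1$ for large $s$. Hence $\mathcal R=0$ and $\limsup X\le\hat\psi(m)<1/\kappa$.

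The inequality $1-l^2\le f'(1)X^2$ then shows that $l\ge x_c$ eventually. So (B2) holds with $x=x_c$. Since $T'>\Theta(x_c)$, it contradicts (B3). Therefore $\liminf\mu\le2\kappa$.

Suppose next that $\liminf l>0$ and $\mathcal R=0$. Then $X$ is bounded, by (A3). By (A1), $C(t,u)\to1$ when $t\to\infty$ with $t-u$ bounded. The same limit gives $l(t)-l(u)\to0$, because $|l(t)-l(u)|^2\le2[1-C(t,u)]$. Equations (A3), (A4) and (9) now give, up to errors tending to zero,

$$X=\chi(l),\qquad 1=l^2+f'(1)\chi(l)^2,\qquad \mu=\chi(l)^{-1}+\kappa^2\chi(l).$$

Since $\liminf\mu\le2\kappa$, we have $\kappa\chi(l)\to1$ along a sequence of times. The second equation gives $l\to x_c$ along that sequence. So $\kappa\chi(x_c)=1$, which means $T'=T_{SF}$. This contradiction completes the proof of Theorem 2. ∎

## Appendix C: Finite temperature

By (11), $f'(1)\chi(x)^2\le1-x^2$. By (13), $(k-1)f'(1)\chi(x)^2\le x^2$. Adding the two gives $\kappa^2\chi(x)^2\le1$. Theorem 1 and the lemma therefore give $l>x$ and $\mathcal R=0$. By (A3) and (A5), $X$ and $r$ are bounded.

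### 1. Fluctuation-dissipation relation

We use the entropy production argument of Cugliandolo, Dean and Kurchan [13]. Fix $N$, the couplings and $\sigma(0)$, and let brackets denote the noise average. Let $h_u$ be the density of $\sigma(u)$ with respect to the Gibbs measure at $T$. The relative entropy $S_N(u)=N^{-1}\langle\ln h_u\rangle\ge0$ satisfies

$$\dot S_N=-\frac TN\langle|\nabla\ln h_u|^2\rangle .$$

Moreover $S_N(1)\le K$. Indeed, $NS_N(1)$ is at most the sum of three terms:

- the entropy relative to free diffusion, which is at most $\sup|\nabla H|^2/4T$ by Girsanov's formula;
- the largest logarithm of the free heat kernel relative to the uniform measure, which is at most $N(\frac12\ln2+\pi^2/4T)$ by the Harnack inequality of Li and Yau [14];
- the quantity $2\sup|H|/T$.

For $u<t$, let $V_u(y)$ be the mean of $\sigma(t)$ given $\sigma(u)=y$. The finite-$N$ response is $N^{-1}\langle\operatorname{tr}\nabla V_u\rangle$. Integration by parts against the Gibbs measure gives

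$$\partial_u\langle\sigma(t)\cdot\sigma(u)\rangle=T\langle\operatorname{tr}\nabla V_u\rangle-T\langle V_u\cdot\nabla\ln h_u\rangle,\qquad \partial_u\langle\sigma(0)\cdot\sigma(u)\rangle=-T\langle\sigma(0)\cdot\nabla\ln h_u\rangle .$$

Since $|V_u|\le\sqrt N$, each term containing $\nabla\ln h_u$ is at most $N(-T\dot S_N)^{1/2}$ in absolute value.

Take a sequence of samples along which the averaged observables converge. By Helly's theorem, we may also assume that $S_N$ converges to a bounded nonincreasing function $S$ on $[1,\infty)$. Integration and the Cauchy–Schwarz inequality give, for $1\le u\le t$,

$$\Big|1-C(t,u)-T\int_u^tr(t,v)\,dv\Big|+|l(t)-l(u)|\le2\sqrt{T(t-u)[S(u)-S(t)]}. \tag{C1}$$

The right side tends to zero when $t\to\infty$ with $t-u$ bounded.

### 2. One-time quantities

By (C1), $\mathcal R=0$ and (A3), we have $X(t)=\chi(l(t))+o(1)$. Likewise, for every polynomial $\phi$,

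$$\int_0^t\phi'(C(t,u))r(t,u)\,du=\frac{\phi(1)-\phi(1-TX(t))}T+o(1). \tag{C2}$$

To see this, restrict the integral to $[t-M,t]$, substitute (C1), and let $t\to\infty$ and then $M\to\infty$.

Apply (C2) with $\phi(y)=(1-y)f'(y)$ in (A7). The result is

$$\frac{\dot l}l=\frac{1-F(l)}{\chi(l)}+o(1),\qquad F(y)=y^2+T\chi(y)+\chi(y)^2f'(1-T\chi(y)). \tag{C3}$$

The equation $F(\ell)=1$ is exactly (4).

For $x<y\le1$, condition (13) gives

$$yU'(y)=2y^2-(k_y-1)\big[T\chi(y)+2f'(1)\chi(y)^2\big]>0. \tag{C4}$$

On $[x,1]$ we have $0<1-T\chi<1$, and $U-F=\chi^2[f'(1)-f'(1-T\chi)]$ is nonnegative and decreasing. Thus $F$ is strictly increasing there, with $F(x)\le1<F(1)$.

So $F=1$ has a unique root $\ell\in[x,1)$, and the drift in (C3) points towards it from both sides. Hence $l(t)\to\ell$. By (C2), $\mu$ has a limit $\mu_\infty$, and $E\to E_\infty$.

### 3. Two-time functions

On a window $t_0\le s\le t\le t_0+M$, (C1) turns the first equation of (9) into

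$$\partial_tr(t,s)=-\mu_\infty r(t,s)+\int_s^tf''\Big(1-T\int_u^tr(t,v)\,dv\Big)r(t,u)r(u,s)\,du+o(1)$$

as $t_0\to\infty$. Without the error term, this equation is closed, invariant under time translation, and Lipschitz on bounded functions. By Gronwall's lemma, the translates $r(t_0+\cdot,t_0+\cdot)$ form a Cauchy family. Their limit is invariant under translation, so it is a function $r_{eq}(t-s)$. Then (C1) gives $C(t+\tau,t)\to1-T\int_0^\tau r_{eq}$.

Let $c_-$ and $c_+$ be the lower and upper limits of $C(t,s)$ as $s\to\infty$ and $t-s\to\infty$. The last term of (A4) vanishes in this limit, because $r$ is bounded and $\mathcal R=0$. With $W(y)=\ell^2+\chi(\ell)^2f'(y)-y$, equation (A4) gives

$$W(c_-)\le0\le W(c_+).$$

Since $\kappa\chi(\ell)\le1$, the function $W$ is strictly decreasing on $[0,1]$. Also $W(q)=0$. Hence $c_-=c_+=q$, which proves Theorem 3. ∎

### 4. The pure model

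Condition (11) has a solution exactly when $T\le T_1$. Since $U(1)>1$, its largest solution $x$ satisfies $U'(x)\ge0$. Because $k_x=k$, the formula for $U'$ in (C4) shows that this is (13).

The limit lies on the branch of Section I.C, since

$$(p-1)(1-q_1)=\chi(\ell)^2f''(q)\le1,\qquad (p-2)(1-q)=(k-1)T\chi(\ell)\le2x^2\le2q .$$

To obtain (15), take $x^2=q_1y$ in (14), with $y=1-2/p$. Using (8),

$$\frac{T_1}{T_{max}}\ge1-\frac p2(1-q_1)(y^{2-p}-y)=1-\frac{(p-1)(1-q_1)}2\int_0^2\Big(1+\frac v{p-2}\Big)^{p-2}dv .$$

The integral is less than $e^2-1<6.4$.
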